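\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{Twin-field quantum digital signatures at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate of a quantum digital signature (QDS) protocol is set by the amount of key that one signature consumes. The fastest existing protocols renew their hash function for every document, and their recipients cannot verify without consulting each other. This paper presents a twin-field QDS protocol in which each recipient verifies alone. After a set-up whose size is logarithmic in the document length, a signature at security level $\varepsilon$ consumes asymptotically $1$, $2$ and $1$ units of $\log_2(1/\varepsilon)$ key bits on the three links, whatever that length is. We prove that no scheme with such offline verification can use less pairwise key on any link. We then show that entanglement breaks this limit. One unit of entangled pairs per link suffices, and on equal links this is optimal among all quantum protocols with classical signatures and verification keys. The signer thereby gains a factor of $3/2$ over every offline scheme that first runs quantum key distribution.
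\end{abstract}

\maketitle

\section{Introduction}
A digital signature lets a recipient check who issued a document and later convince a third party of the same fact. Quantum digital signatures (QDSs) offer this service without computational assumptions \cite{Gottesman}. They can be run on the hardware of quantum key distribution (QKD), over insecure channels and with untrusted detectors \cite{Wallden,Amiri,Puthoor}. Zhang \emph{et al.} \cite{Zhang} extended their range with a twin-field key generation protocol (TF-KGP) \cite{TFQKD,SNS}. Their TF-QDS has \emph{offline verification}: a recipient decides on his own, and may forward the message at any later time. However, it spends thousands of sifted bits on each signed bit.

Later work has concentrated on long documents. One-time universal hashing (OTUH) \cite{Yin} signs $b$ bits at security level $\varepsilon$ with about $3\log(b/\varepsilon)$ key bits on each link of the signer, and division hashing lowers this to about $2\log(b/\varepsilon)$ \cite{Li}. (All logarithms written $\log$ are binary.) Hash-based QDS has been adapted to imperfect twin-field keys \cite{Li,Qin} and to untrusted devices \cite{Bian}, and a recent multiparty scheme matches the best three-party performance \cite{Grasselli}. OTUH gives up offline verification, since the recipients must exchange their keys before either can accept. The schemes of Refs. \cite{Amiri2018,Kiktenko} keep it, but use of order $\log(1/\varepsilon)$ fresh hash functions per document. A closely related classical subject is authentication with arbitration \cite{Simmons,Johansson}. There, Taylor \cite{Taylor} gave a reusable linear scheme and argued that its key per message is at most $4/3$ of the best possible. A linear scheme needs an initial key longer than the document. It is also known which classical correlations make signing possible at all \cite{Narayanan}.

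These works do not determine the least cost of a signature, or whether a quantum network can sign faster than QKD followed by the best classical scheme. Here we address both questions for offline verification. First, we present a TF-QDS protocol whose cost per signature is independent of $b$ and whose initial key grows only as $\log b$. Second, we prove that its cost is asymptotically optimal on each link among all schemes built on pairwise keys, so that no gap of $4/3$ remains in this model. Third, we beat that optimum with entanglement, and prove that the signer's cost is then the least allowed by quantum mechanics. To our knowledge, this is the first proof of a rate advantage of a QDS over all key-based offline schemes. Finally, we show that the dependence of our rate on channel loss cannot be improved.

\section{Twin-field QDS with a reusable key}
\subsection{Protocol procedure}
Alice is the signer, Bob the first recipient and Charlie the second. At most one of them is dishonest. The cheater controls the relay (Eve) and the quantum channels, and reads all classical messages. Classical channels are authenticated during the distribution stage, which prepares $\ell$ slots, each good for one $b$-bit document. Strings are added modulo 2, and $\wt$ denotes Hamming weight. The protocol has integer parameters $\lambda$, $n$ and $t$ with
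\begin{align}\label{Ball}
V:=\sum_{j=0}^{t-1}\binom{n}{j}\leqslant 2^{n-\lambda},
\end{align}
and it uses two ingredients.

The first is a \emph{parity triple}. This consists of strings $x^A$, $x^B$, $x^C$, one for each party, that sum to zero in an honest run. We require the following.
\begin{itemize}
\item[(T)] If one party cheats and $P,Q$ are the other two, then $x^P$ is uniform and jointly independent of $x^P+x^Q$, the cheater's system and all other keys.
\end{itemize}
In that case we define the cheater's share as $x^P+x^Q$.

The second is a \emph{long-term key}. It consists of two random functions $u$ and $v$, which map documents to $n$ and $\lambda$ bits, a random binary $\lambda\times n$ matrix $M$ independent of $u$ and $v$, and a verification key $\kappa$. From $\kappa$ one can compute both $M$ and $f=v+Mu$. We require the following.
\begin{itemize}
\item[(K1)] For every $\delta$ with $\wt(\delta)\geqslant t$, the string $M\delta$ is uniform.
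\item[(K2)] For all $m\neq m'$, all $y$ and all $\kappa$, we have $\Pr[\wt(u(m)+u(m')+y)<t\,|\,\kappa]\leqslant 2^{1-\lambda}$.
\end{itemize}
The difficulty is to describe $f$ briefly without giving $u$ away. Appendix \ref{AppKey} does this with a \emph{short key}, which has
\begin{align}\label{Short}
n=\lambda\left[1+O\!\left(\frac{\log\log\lambda}{\log\lambda}\right)\right],\qquad \text{total size } O\big(\lambda^2\log(\lambda b)\big).
\end{align}
It also recalls the \emph{linear key}, which has $n=\lambda$ and size of order $b$, and a standard $\lambda$-bit hash $h$ with $\Pr[h(m)+h(m')=y]\leqslant2^{1-\lambda}$ for all $m\neq m'$ and $y$.

\emph{\textbf{Distribution stage:}} (1) Each of the three pairs runs the sending-or-not-sending TF-KGP through Eve, followed by error correction and privacy amplification \cite{SNS,Jiang}. They obtain keys of $k_{AB}$, $k_{AC}$ and $k_{BC}$ bits, net of the few authentication tags that this stage needs. The steps below use disjoint parts of these keys.

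(2) For each slot $i$, the pairs take $\lambda$-bit blocks $w_i^{AB}$, $w_i^{AC}$, $w_i^{BC}$ from their keys and set
\begin{align}\label{Triple}
x_i^A=w_i^{AB}+w_i^{AC},\qquad x_i^B=w_i^{AB}+w_i^{BC},\qquad x_i^C=w_i^{AC}+w_i^{BC}.
\end{align}
Property (T) holds for all slots together, because the key of the honest pair masks both of their shares and cancels in the sum.

(3) Alice and Charlie draw $u$, $v$ and $n$-bit pads $a_1,\dots,a_\ell$ from their key. Alice and Bob draw $h$ from theirs. Charlie chooses $M$ and sends $\kappa$ to Bob under a one-time pad.

(4) For each slot, Charlie sends $c_i=x_i^C+Ma_i$ to Bob in public.

\emph{\textbf{Messaging stage:}} (5) Alice takes an unused slot $i$ and sends $(i,m,\sigma,\tau)$ to Bob, where
\begin{align}\label{Sig}
\sigma=u(m)+a_i,\qquad \tau=v(m)+h(m)+x_i^A .
\end{align}

(6) Bob accepts if
\begin{align}\label{Bob}
\tau+M\sigma=f(m)+h(m)+x_i^B+c_i .
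\end{align}
Otherwise he rejects, and accepts nothing further under this long-term key. Documents accepted earlier remain valid.

(7) At any later time, Bob forwards the signed document to Charlie.

(8) Charlie accepts if $\wt(\sigma+u(m)+a_i)<t$.

Reusing a hash function under fresh pads is due to Wegman and Carter \cite{WC}. A linear check hidden from the signer appears in information checking \cite{RB} and in arbitrated authentication. With the linear key and Eq. (\ref{Triple}), the protocol is essentially Taylor's \cite{Taylor}, and we do not claim that case as new. Appendix \ref{AppKey} gives two variants: one prevents outsiders from triggering the stop in step (6), and one lets either recipient be the first.

\subsection{Security analysis}\label{Security}
We say that a scheme has security level $\varepsilon$ if three conditions hold. For \emph{robustness}, when all are honest, each signature is accepted by both recipients except with probability $\varepsilon$. For \emph{repudiation}, a dishonest Alice makes Bob accept a signed document that fails Charlie's test with probability at most $\varepsilon$. For \emph{forging}, a dishonest recipient may obtain signatures on documents of his choice, and submits to the other recipient $q$ pairs $(i,m)$ that Alice has not signed. One of them is accepted with probability at most $q\varepsilon$.

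Sending-or-not-sending QKD is composably secure against general attacks with finitely many pulses \cite{Jiang}. That is, its output is close in trace distance to a uniform shared key independent of the adversary. We may therefore treat the key of an honest pair as ideal, and add a term $\epsilon_{KGP}$ to every probability \cite{Portmann}. This term collects the security parameters of step (1), its honest abort probability and the failure probability of authentication.

For robustness, Eq. (\ref{Sig}) gives $\tau+M\sigma=f(m)+h(m)+x_i^A+Ma_i$. Since $x_i^A=x_i^B+x_i^C$, this is Eq. (\ref{Bob}), and Charlie finds weight zero. Hence
\begin{align}
{\rm P(Robust)}\leqslant\epsilon_{KGP}.
\end{align}

For repudiation, we give Alice $u$, $v$, $h$ and all $a_i$ as the recipients hold them, together with all $x_i^A$. The only messages that involve $M$ are the encrypted $\kappa$ and the $c_i$. By the one-time pad and (T), these are uniform for every $M$, so her system is independent of $M$. For a submission $(i,m,\sigma',\tau')$, put
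\[
\delta=\sigma'+u(m)+a_i,\qquad \delta'=\tau'+v(m)+h(m)+x_i^A .
\]
Bob's test reads $\delta'=M\delta$, and Charlie rejects exactly when $\wt(\delta)\geqslant t$. Now run Alice against a fictitious Bob who accepts everything. Her submissions are then independent of $M$. The real run agrees with this one until Bob's first rejection, after which he accepts nothing. She therefore wins only if the first fictitious submission with $\wt(\delta)\geqslant t$ satisfies $\delta'=M\delta$. By (K1), over all slots together,
\begin{align}
{\rm P(Repudiation)}\leqslant2^{-\lambda}+\epsilon_{KGP}.
\end{align}

For forging, first let Bob cheat. We give him Alice's $h$ and all $x_i^B$. Consider a fictitious Charlie who rejects every unsigned pair. The real run agrees with this one until the first successful forgery. In the fictitious run, Bob learns nothing about $u$ beyond $\kappa$:
\begin{itemize}
\item by (T), the $c_i$ are uniform and independent of $u$ and the pads;
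\item each $\sigma$ is masked by its own pad, and $\tau$ then follows from Eq. (\ref{Bob});
\item Charlie's verdict on a signed pair, resubmitted with $\sigma'$, depends only on $\sigma+\sigma'$.
\end{itemize}
Let Bob submit an unsigned pair $(i,m')$ with $\sigma'$. If slot $i$ is unused, $a_i$ is still uniform to him, and the real test passes with probability $V2^{-n}\leqslant2^{-\lambda}$. If the slot carries a document $m\neq m'$, the test reads $\wt(u(m)+u(m')+\sigma+\sigma')<t$. By (K2), it passes with probability at most $2^{1-\lambda}$.

Next let Charlie cheat. We give him Alice's $u$, $v$ and $a_i$, all $x_i^C$, and whatever $\kappa$ and $c_i$ Bob holds. A signature then tells him only the tag $h(m)+x_i^B$, and passing Eq. (\ref{Bob}) with $(i,m')$ amounts to naming $h(m')+x_i^B$. By (T), the $x_i^B$ are uniform pads. The same argument, with $h$ in place of $u$, gives $2^{-\lambda}$ for an unused slot and $2^{1-\lambda}$ for a used one. In both cases, a union bound yields
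\begin{align}
{\rm P(Forge)}\leqslant q\,2^{1-\lambda}+\epsilon_{KGP}.
\end{align}

The protocol thus has security level $\varepsilon=2^{1-\lambda}+\epsilon_{KGP}$. Let $s_{AB}$, $s_{AC}$ and $s_{BC}$ be the key bits spent once on $h$, $(u,v)$ and $\kappa$, and let Alice send $N$ pulses. The number of signed documents and the signature rate are
\begin{align}\label{Rate}
\ell=\left\lfloor\min\left\{\frac{k_{AB}-s_{AB}}{\lambda},\ \frac{k_{AC}-s_{AC}}{n+\lambda},\ \frac{k_{BC}-s_{BC}}{\lambda}\right\}\right\rfloor,\qquad R=\frac{\ell}{N}.
\end{align}
Below, ``asymptotically'' means $\ell\to\infty$ followed by $\varepsilon\to0$, with $\epsilon_{KGP}\leqslant\varepsilon/2$. By Eq. (\ref{Short}), the cost per signature on the links $(AB,AC,BC)$ is asymptotically $(1,2,1)\log(1/\varepsilon)$.

\subsection{Entanglement-based distribution}\label{Ent}
The analysis above uses Eq. (\ref{Triple}) only through (T). That equation spends three key bits on each bit of a triple. We can instead spend two maximally entangled qubit pairs (ebits), such as a twin-field link supplies in its entanglement-based form \cite{Curty} after distillation. Bob uses one ebit with Alice and one with Charlie to share a Greenberger-Horne-Zeilinger (GHZ) state. All three measure it in the Hadamard basis, as in quantum secret sharing \cite{HBB}. The Alice-Charlie link is not used.

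Bob may cheat while preparing these states. Appendix \ref{AppGHZ} shows that a test on $k'$ extra states, for all slots together, enforces (T) with error $2^{1-k'/2}$. We replace step (2) by this procedure, and obtain the remaining keys by measuring ebits. The protocol then has security level $2^{1-\lambda}+2^{1-k'/2}$ and consumes
\begin{align}\label{Ebits}
\big(\ell\lambda+k'+s_{AB},\ \ \ell n+s_{AC},\ \ \ell\lambda+k'+s_{BC}\big)
\end{align}
ebits on the three links. Taking $k'=2\lambda$, the cost per signature is asymptotically $(1,1,1)\log(1/\varepsilon)$. The messaging stage is unchanged and entirely classical.

\section{Rate limits and comparisons}\label{Limits}
In this section we bound every \emph{offline scheme}, defined as follows. An arbitrary distribution stage leaves Alice, Bob and Charlie with finite classical records $X$, $Y$ and $Z$, which include any random bits used later. Alice computes each signature from $X$ and the documents so far, and sends it in public. Bob's verdict, and whatever he forwards, depend on $Y$ and the signed documents he has received. Charlie's verdict depends on $Z$ and what has been forwarded. An abort counts as a rejection. Authenticated public discussion during distribution is free. Suppose that the scheme signs $\ell$ documents at level $\varepsilon<1/6$, and put
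\begin{align}
\mu=\log\frac{1}{6\varepsilon}.
\end{align}
The following three limits are proved in Appendix \ref{AppLimits}.

\emph{\textbf{Limit for pairwise keys:}} If the distribution stage is classical and starts from independent pairwise keys, then
\begin{align}\label{LimKey}
k_{AB}\geqslant\ell\mu,\qquad k_{AC}\geqslant2\ell\mu,\qquad k_{BC}\geqslant\ell\mu .
\end{align}
Equation (\ref{Rate}) asymptotically meets all three bounds at once.

\emph{\textbf{Limit for entanglement:}} Suppose that Alice shares $E_A$ ebits in total with the others, and has no further quantum or secret resource in common with them. Then, whatever Bob and Charlie share,
\begin{align}\label{LimEbit}
E_A\geqslant2\ell\mu .
\end{align}
Equation (\ref{Ebits}) asymptotically meets this bound. A scheme that first converts ebits into pairwise keys needs $E_A\geqslant k_{AB}+k_{AC}\geqslant3\ell\mu$.

In particular, let each pair share $E$ ebits. The largest possible number of signatures is then asymptotically
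\begin{align}\label{Capacity}
\ell\simeq\frac{E}{\log(1/\varepsilon)} .
\end{align}
Any offline scheme that first makes a key on each link reaches at most one half of this. It reaches at most two thirds if ebits may be swapped between links beforehand.

\emph{\textbf{Limit for lossy channels:}} Suppose that Alice has no prior secrets, and that her only quantum connection is $N$ uses of a pure-loss channel of transmittance $\eta$ towards the relay. Then, whatever the relay can do,
\begin{align}\label{LimLoss}
R\leqslant\frac{1}{\mu}\log\frac{1+\eta}{1-\eta}.
\end{align}
The right side is about $2.89\,\eta/\mu$ for small $\eta$. For long runs with negligible dark counts, the twin-field key rate is proportional to the transmittance $\eta$ of one arm \cite{TFQKD,SNS}. With equal arms, Eq. (\ref{Rate}) is therefore within a constant factor of every offline scheme, in both $\eta$ and $\varepsilon$.

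We now compare with earlier protocols by evaluating the formulas directly; no simulation is involved. Table \ref{tab1} takes $\varepsilon=10^{-10}$ and $(\lambda,n,t)=(35,54,5)$, which leaves $4\times10^{-11}$ for errors in distribution. With $\nu$ secret bits per block, OTUH uses three blocks per link and has forging bound $b\,2^{1-\nu}$ for Toeplitz hashing. For division hashing it uses two blocks and has the bound $b\,2^{-2-\nu}$. For imperfect keys, $\nu$ is the min-entropy of a block \cite{Li}. OTUH also needs at least two authenticated messages between the recipients, for which we charge only $\lceil\log(1/\varepsilon)\rceil$ bits each.

\begin{table}[htbp]
\caption{Secret bits (ebits for the GHZ rows) per signature on the links $AB$, $AC$, $BC$ at $\varepsilon=10^{-10}$. The last column gives the one-time cost $s_{AC}$ for $b=2^{20}$ and $b=2^{40}$. The variant with either recipient first needs two long-term keys.}
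\label{tab1}
\begin{tabular}{lcccc}\hline\hline
Protocol & Offline & $b=2^{20}$ & $b=2^{40}$ & Set-up per long-term key\\ \hline
OTUH, Toeplitz \cite{Yin,Li} & no & $165,\,165,\,68$ & $225,\,225,\,68$ & none\\
OTUH, division \cite{Li} & no & $104,\,104,\,68$ & $144,\,144,\,68$ & none\\
Linear key, after \cite{Taylor} & yes & $35,\,70,\,35$ & same & $2.1\times10^6$; $2.2\times10^{12}$\\
Short key & yes & $35,\,89,\,35$ & same & $3.6\times10^5$; $6.4\times10^5$\\
Short key, either recipient first & yes & $89,\,89,\,70$ & same & $3.6\times10^5$; $6.4\times10^5$\\
Limit for keys, Eq. (\ref{LimKey}) & yes & $30.6,\,61.2,\,30.6$ & same & \\
GHZ, short key & yes & $35,\,54,\,35$ & same & $3.6\times10^5$; $6.4\times10^5$\\
GHZ, linear key & yes & $35,\,35,\,35$ & same & $2.1\times10^6$; $2.2\times10^{12}$\\ \hline\hline
\end{tabular}
\end{table}

Both of Alice's keys pass through her single arm, so we compare their sum. With the short key it is 124 bits. For the same KGP, the number of signatures per pulse of Alice is then about $2.7$ and $1.7$ times that of the two OTUH protocols for $b=2^{20}$. For $b=2^{40}$ the factors are $3.6$ and $2.3$. In all four cases she recovers the set-up cost within 4300 signatures. Both GHZ rows lie below the limit for keys on the link $AC$, so the advantage of entanglement is already present at this $\varepsilon$.

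The protocol of Ref. \cite{Zhang} can be compared at all distances at once. Let $Q$ be its bit error rate and $H_2(P_e)$ its estimate of the min-entropy per sifted bit, where $H_2$ is the binary entropy and $Q<P_e\leqslant1/2$. A one-bit message takes $2L$ sifted bits per link, and the repudiation bound is $2\exp[-(P_e-Q)^2L/36]$. Level $\varepsilon$ thus requires $2L\geqslant72\ln(2/\varepsilon)/(P_e-Q)^2$. For long blocks and error correction at the Shannon limit, each sifted bit instead yields at least
\begin{align}
H_2(P_e)-H_2(Q)\geqslant\frac{2}{\ln2}(P_e-Q)^2
\end{align}
secret bits. The inequality follows by integrating $H_2'(x)\geqslant(4/\ln2)(1/2-x)\geqslant(4/\ln2)(P_e-x)$ from $Q$ to $P_e$. On equal links, Eq. (\ref{Rate}) therefore gives at least $144\log(2/\varepsilon)/(n+\lambda)$ times as many signatures. This factor exceeds 55 for the parameters above, and each signature covers a whole document rather than one bit.

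\section{Conclusions}
We have given a TF-QDS protocol with offline verification that needs less key per signature on the signer's links than OTUH, and whose initial key is logarithmic in the document length. Its asymptotic cost, $(1,2,1)\log(1/\varepsilon)$, is the least possible with pairwise keys. Entanglement lowers the cost to $(1,1,1)\log(1/\varepsilon)$, which determines the signature capacity of a symmetric three-party network of ebits, Eq. (\ref{Capacity}).

Some limitations remain. The key-based version runs on existing twin-field hardware, but the GHZ version needs quantum memories, distillation and Clifford gates. The gains are amortized, so OTUH is cheaper for a few signatures. With short blocks or inefficient error correction, protocols that act on raw data \cite{Zhang,Qin} may still sign where no key can be extracted. Our limits do not cover schemes in which Bob consults Charlie before accepting. The optimal Bob-Charlie cost when either recipient may be first, and the extension to more recipients, are left open.

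\appendix
\section{Some details of the long-term key}\label{AppKey}
\emph{Hash functions.} Cut a document $m$ into $r$-bit blocks, and let $p_m$ be the polynomial over $\mathbb F_{2^r}$ with these coefficients. Its degree is below $b/r$. For a uniform key $(\xi,\zeta)\in\mathbb F_{2^r}^2$, let $g(m)$ be the first $d\leqslant r$ bits of $\zeta\,p_m(\xi)$. For $m\neq m'$, the string $g(m)+g(m')$ is uniform unless $\xi$ is a root of $p_m+p_{m'}$. Hence, for all $y$,
\begin{align}\label{AXU}
\Pr[g(m)+g(m')=y]\leqslant2^{-d}+\frac{b}{r2^r}.
\end{align}
Taking $d=\lambda$ and $r=\lambda+\lceil\log b\rceil$ gives $h$, with $s_{AB}=2\lambda+2\lceil\log b\rceil$.

\emph{Linear key.} Let $n=\lambda$ and $t=1$, and regard $m$ as a vector of length $D=\lceil b/\lambda\rceil$ over $\mathbb F_{2^\lambda}$. Put $u(m)=\mathbf u\cdot m$ and $v(m)=\mathbf v\cdot m$ for uniform vectors $\mathbf u$ and $\mathbf v$. Let $M$ be multiplication by a uniform field element $\beta$, and let $\kappa=(\beta,\mathbf v+\beta\mathbf u)$. Then $\beta\delta$ is uniform for $\delta\neq0$, which is (K1). Given $\kappa$, the vector $\mathbf u$ is uniform, which gives (K2). The costs are $s_{AC}=2D\lambda$ and $s_{BC}=(D+1)\lambda$.

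\emph{Short key.} We adapt the ``all but one'' summation that Roy \cite{Roy} used with pseudorandom generators for oblivious transfer. Here it is applied to one-bit hash functions, and the resulting checks are compressed to $\lambda$ bits with a Vandermonde matrix.

Let $\lambda=st$ and $F=\mathbb F_{2^s}$, and let $5\leqslant n\leqslant2^s$ satisfy Eq. (\ref{Ball}). Identify $\lambda$-bit strings with $F^t$. Fix distinct $\alpha_1,\dots,\alpha_n\in F$ and put $G_j=(1,\alpha_j,\dots,\alpha_j^{t-1})$. For each $j\leqslant n$ and $z\in F$, Alice and Charlie share an independent hash function $g_{j,z}$ with $d=1$ and $r=\lceil\log(nb)\rceil\geqslant3$. Charlie draws independent uniform $\beta_1,\dots,\beta_n\in F$. Define
\begin{align}
u_j(m)=\sum_{z\in F}g_{j,z}(m),\qquad v(m)=\sum_{j=1}^nG_j\sum_{z\in F}z\,g_{j,z}(m),\qquad M\delta=\sum_{j=1}^n\delta_j\beta_jG_j .
\end{align}
It follows that
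\begin{align}
f(m)=\sum_{j=1}^nG_j\sum_{z\in F}(z+\beta_j)\,g_{j,z}(m),
\end{align}
and the terms with $z=\beta_j$ vanish. We can thus let $\kappa$ consist of the $\beta_j$ and the keys of all $g_{j,z}$ with $z\neq\beta_j$. The costs are $s_{AC}=2rn2^s$ and $s_{BC}=ns+2rn(2^s-1)$.

To prove (K1), choose $t$ indices with $\delta_j=1$. The corresponding $G_j$ form a basis of $F^t$, and their coefficients $\beta_j$ are uniform and independent of the remaining terms. So $M\delta$ is uniform.

To prove (K2), fix $\kappa$. Then $u_j$ is a known function plus $g_{j,\beta_j}$, and these $n$ missing functions still have independent uniform keys. By Eq. (\ref{AXU}), each value of $u(m)+u(m')$ has probability at most
\[
\left(\frac12+\frac1{rn}\right)^n\leqslant2^{-n}e^{2/r}\leqslant2^{1-n}.
\]
Summing over the $V\leqslant2^{n-\lambda}$ values that pass gives $2^{1-\lambda}$.

To obtain Eq. (\ref{Short}), take any integer target $\lambda_0\geqslant5$ and set
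\[
s=\lceil\log\lambda_0\rceil+2,\qquad t=\lceil\lambda_0/s\rceil,\qquad \lambda=st,\qquad n=\lambda+\lceil t\log(2es)\rceil .
\]
Here $5\leqslant s\leqslant\lambda_0$ and $\lambda_0\leqslant\lambda<\lambda_0+s$. Since $\log(2es)\leqslant s$, we have $n\leqslant2\lambda\leqslant4\lambda_0\leqslant2^s<8\lambda_0$. Moreover, $V\leqslant(en/t)^t\leqslant(2es)^t\leqslant2^{n-\lambda}$. All conditions therefore hold, and Eq. (\ref{Short}) follows. Table \ref{tab1} uses $s=7$, $t=5$ and $n=54$, for which $V=342541<2^{19}$. Its two document lengths give $r=26$ and $r=46$.

\emph{Two variants.} The proofs against Alice and Bob do not use the secrecy of $h$, and use (T) only for these two cheaters. They therefore also cover the \emph{reduced protocol}, in which $h$ and $w_i^{AB}$ are set to zero.

In the first variant, Alice runs the reduced protocol and appends the ordinary tag $h(m,\sigma,\tau)+w_i^{AB}$. Bob ignores any submission with a wrong tag, a decision that does not involve $M$. The tag protects him against Charlie as before. It also means that an outsider can trigger the stop in step (6) only by forging a tag. The cost per signature is unchanged.

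In the second variant, the parties run two independent reduced protocols, with Bob and Charlie exchanged in one of them. A recipient who gets a document from Alice applies step (6) in one copy and step (8) in the other. For a forwarded document he applies step (8) only. Every acceptance now includes step (8), which bounds forging by $2^{1-\lambda}$ per attempt. Repudiation has probability at most $2^{-\lambda}$ in each direction. The security level is thus unchanged, and the cost is $(n+\lambda,n+\lambda,2\lambda)$.

\section{Parity triples from entanglement}\label{AppGHZ}
Let $k=\ell\lambda$. The following procedure uses $k+k'$ ebits on each of Bob's links. Its test is the random hashing of Lo and Chau \cite{LoChau}.

(a) Bob prepares three registers of $k+k'$ qubits in the state proportional to $\sum_z|z\rangle|z\rangle|z\rangle$. He teleports one to Alice and one to Charlie.

(b) Once Charlie has his register and Alice has confirmed hers, Charlie draws a uniformly random invertible binary matrix $\Gamma$ of size $k+k'$. He sends it to Alice and Bob, who check that their copies agree and are invertible. Each party applies $|z\rangle\mapsto|\Gamma z\rangle$.

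(c) Alice and Charlie measure their last $k'$ qubits in the computational basis. They exchange the results and abort if these differ.

(d) Each party measures the first $k$ qubits in the Hadamard basis. The outcomes are $x^A$, $x^B$ and $x^C$.

In an honest run, step (b) leaves the state unchanged and step (c) passes. There remain $k$ GHZ states, whose outcomes sum to zero.

We first note a sufficient condition for (T). Suppose that, before step (d), the two honest $k$-qubit registers are supported on the span of the vectors $|z\rangle|z\rangle$. For any $y$, applying the phase $|z\rangle\mapsto(-1)^{y\cdot z}|z\rangle$ to both registers leaves the global state unchanged. This operation also shifts both outcomes by $y$. The joint state of the outcomes and all other systems is therefore invariant under $(x^P,x^Q)\mapsto(x^P+y,x^Q+y)$ for every $y$, which is (T).

If Alice or Charlie cheats, Bob teleports faithfully to the other honest party, and both apply the same $\Gamma$. The condition then holds exactly.

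If Bob cheats, let $|\psi\rangle$ be a purification of the global state just before $\Gamma$ is drawn. Let $\Pi$ project onto equal computational strings, $z_A=z_C$. Passing step (c) corresponds to the projector $\Pi_\Gamma$ onto strings for which the last $k'$ bits of $\Gamma(z_A+z_C)$ vanish. Thus
\[
\Pi_\Gamma|\psi\rangle=\Pi|\psi\rangle+\Pi_\Gamma(1-\Pi)|\psi\rangle .
\]
For $z_A\neq z_C$, the string $\Gamma(z_A+z_C)$ is uniform among nonzero strings, so it passes with probability at most $2^{-k'}$. Both projectors are diagonal, so the second term has mean squared norm at most $2^{-k'}$ and mean norm at most $2^{-k'/2}$. The first term is a subnormalized state that satisfies the condition above, and Sec. \ref{Security} applies to it. For two vectors of norm at most one, the probabilities of any event differ by at most twice their distance. The real probability of passing the test and then cheating successfully therefore exceeds the ideal bound by at most $2^{1-k'/2}$.

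\section{Derivation of the rate limits}\label{AppLimits}
We follow the hypothesis-testing view of authentication \cite{Maurer2000}. Related bounds for codes with a trusted arbiter are due to Johansson \cite{Johansson}. The derivation has three steps.

First, we relate imitation to conditional mutual information. Fawzi and Renner \cite{FR} proved the following for any state $\rho_{STO}$ on separable Hilbert spaces. There is a channel from $O$ to $SO$ that turns $\rho_{TO}$ into a state $\rho'_{STO}$ with $\|\sqrt\rho\sqrt{\rho'}\|_1\geqslant2^{-I(S;T|O)/2}$. Let $S$ and $T$ be classical, and let $(S,T)$ pass some test with probability at least $1-\varepsilon$. Suppose that $(S',T)$ passes with probability at most $2\varepsilon$ whenever $S'$ is produced from $O$ alone. Fidelity does not decrease when the test is applied to both states, so it is at most $\sqrt{2\varepsilon}+\sqrt\varepsilon<\sqrt{6\varepsilon}$. Therefore
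\begin{align}\label{Imitate}
I(S;T|O)\geqslant\mu .
\end{align}

Second, we apply this to three attacks. Fix documents $m_1,\dots,m_\ell$, and let $S_1,\dots,S_\ell$ be their honest signatures. We include the public transcript $J$ of the distribution stage in each of $X$, $Y$ and $Z$. Let $W$ be any system that either Alice or Bob could hold after following the protocol and listening passively. In each attack, the cheater is honest up to slot $i-1$ and then produces a candidate signature $S'$ for $(i,m_i)$.
\begin{itemize}
\item Charlie produces $S'$ from $O=(Z,S_{<i})$ and sends it to Bob. This is a forgery, so Bob accepts with probability at most $\varepsilon$.
\item Bob produces $S'$ from $O=(Y,W,S_{<i})$ and treats it as if Alice had sent it. This is a forgery, so Charlie accepts with probability at most $\varepsilon$.
\item $S'$ is produced from $O=(W,S_{<i})$. Alice could do this, so the probability that Bob accepts and Charlie rejects is at most $\varepsilon$. Bob could do the same, with the same joint statistics, so Charlie accepts with probability at most $\varepsilon$. Hence Bob accepts with probability at most $2\varepsilon$.
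\end{itemize}
Bob's verdict is a test with $T=(Y,S_{<i})$, and Charlie's is a test with $T=(Y,Z,S_{<i})$. By robustness, the honest $S_i$ passes both with probability at least $1-\varepsilon$. Equation (\ref{Imitate}) shows that $I(S_i;Y|ZS_{<i})$, $I(S_i;Z|YWS_{<i})$ and $I(S_i;Y|WS_{<i})$ are each at least $\mu$. We sum over $i$ with the chain rule. Since the signatures are functions of $X$,
\begin{align}\label{Three}
I(X;Y|Z)\geqslant\ell\mu,\qquad I(X;Z|YW)\geqslant\ell\mu,\qquad I(X;Y|W)\geqslant\ell\mu .
\end{align}
Adding the last two gives
\begin{align}\label{Two}
I(X;YZ|W)\geqslant2\ell\mu .
\end{align}

Third, we bound these quantities by the available resources.

\emph{Pairwise keys.} Public discussion cannot increase $I(U_1;U_2|U_0)$ if each message is a function of earlier messages and of either $(U_0,U_1)$ or $(U_0,U_2)$ \cite{Maurer1993}. Indeed, a message $J_1$ computed from $(U_0,U_1)$ satisfies
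\[
I(U_1;U_2|U_0J_1)\leqslant I(U_1J_1;U_2|U_0)=I(U_1;U_2|U_0),
\]
and the claim follows by induction. Let $X_0$, $Y_0$ and $Z_0$ be the initial data, each consisting of two keys and independent local randomness. Choose $W=(K_{AB},J)$, where $K_{AB}$ is the Alice-Bob key. Then
\begin{align*}
I(X;Y|Z)&\leqslant I(X_0;Y_0|Z_0)\leqslant k_{AB},\\
I(X;YZ|W)&\leqslant I(X_0;Y_0Z_0|K_{AB})\leqslant k_{AC},\\
I(X;Y|W)&\leqslant I(X_0Z_0;Y_0|K_{AB})\leqslant k_{BC}.
\end{align*}
Together with Eqs. (\ref{Three}) and (\ref{Two}), this proves Eq. (\ref{LimKey}).

\emph{Entanglement.} Choose $W=J$. Treat Bob and Charlie as one laboratory, and keep the purification of every local operation in the laboratory that performs it. For each transcript, the two laboratories then share a pure state. Its Schmidt rank is at most $2^{E_A}$, because local operators cannot raise the rank. Measuring $X$ prepares an ensemble in the other laboratory whose average state has entropy at most $E_A$. Holevo's bound gives $I(X;YZ|J)\leqslant E_A$, and Eq. (\ref{Two}) proves Eq. (\ref{LimEbit}). If the records contain independent secret keys, the same bound gives $k_{AB}+k_{AC}\leqslant E_A$.

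\emph{Lossy channels.} Purify local operations as before. Let $A$ be Alice's laboratory, and let $A'$ be everything else except the light lost from her arm and a public copy of $J$. Takeoka, Guha and Wilde \cite{TGW} bounded the squashed entanglement created by $N$ uses of the channel with unlimited public discussion:
\[
\frac12\inf_W I(A;A'|W)\leqslant N\log\frac{1+\eta}{1-\eta},
\]
where the infimum runs over all extensions of the state of $AA'$. Every extension arises from a channel acting on the purifying system, which consists of the lost light and the copy of $J$. That copy may be taken as classical, since $X$ records $J$. Either Alice or Bob can collect both without disturbing the run, so Eq. (\ref{Two}) holds for every such $W$. Data processing gives $I(X;YZ|W)\leqslant I(A;A'|W)$, and taking the infimum proves Eq. (\ref{LimLoss}).

\end{document}
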